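# A short proof of Shukla's conjecture on the collapsibility of Vietoris–Rips complexes of hypercubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selvaraja recently proved that the regularity, Leray number, collapsibility number and $\theta$-number of the Vietoris–Rips complex of the $n$-cube at scale $r<n$ all equal $2^r$, provided that $r\le 2$ or $n\le r+2$. We give a one-page proof by a rank computation. It has no case distinctions and works for all $n>r$, so it proves Shukla's conjecture in full.

## 1. Introduction

Fix integers $n>r\ge1$. We identify the vertices of the hypercube $I_n$ with the subsets of $[n]=\{1,\dots,n\}$. Call two subsets $a,b$ *close* if $|a\triangle b|\le r$, and *far* otherwise. The faces of the Vietoris–Rips complex $\Delta=\mathrm{VR}(I_n;r)$ are the families of pairwise close subsets. The graph $H_{n,r}$ joins two subsets when they are far.

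We study the following invariants of $\Delta$, whose definitions are recalled in Section 2:

- the regularity of the Stanley–Reisner ring $\Bbbk[\Delta]=S/I_\Delta$;
- the Leray number $L_\Bbbk$ and the collapsibility number $C$;
- the $\theta$-number of Bıyıkoğlu and Civan [BC];
- Lew's invariant $d'$ [Lew].

We also consider the co-chordal cover number of $H_{n,r}$, defined in Section 4.

### Previous results

Shukla [Shu] proved that $C(\Delta)=2^r$ for $r=2,3$, and conjectured that this holds for all $n>r$. The cases $r=1$ and $n=r+1$ are easy. The main theorem of Selvaraja [Sel, Theorem 1.1] states that:

- $\operatorname{reg}\Bbbk[\Delta]=L_\Bbbk(\Delta)=C(\Delta)=\theta(\Delta)=2^r$ if $r\le2$ or $n\le r+2$;
- $d'(\Delta)=2^r$ if $r\le2$ or $n=r+1$;
- $\operatorname{cochord}(H_{n,r})=2^r$ if $r=1$ or $n\le r+2$.

This left Shukla's conjecture open for $r\ge4$ and $n\ge r+3$. In that range, [Sel] obtains $C(\Delta)\le2^{r+1}-4$ from a theorem of Gao and Zhao [GZ], which answers a question of Alon, Jin and Sudakov [AJS]. The binary case of that theorem says that a sequence of pairs $(a_i,b_i)$, with $a_i$ far from $b_i$ and close to $b_j$ for all $j>i$, has length at most $2^{r+1}$.

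### The result

**Theorem.** *Let $n>r\ge1$, let $\Delta=\mathrm{VR}(I_n;r)$, and let $\Bbbk$ be any field.*

(a) *We have*
$$\operatorname{reg}\Bbbk[\Delta]=L_\Bbbk(\Delta)=C(\Delta)=\theta(\Delta)=d'(\Delta)=2^r.$$

(b) *If $r=1$ or $n\le r+2$, then $\operatorname{cochord}(H_{n,r})=2^r$.*

This contains every assertion of Selvaraja's main theorem. What is new is the proof of (a), and the removal of all restrictions on $(n,r)$ in (a).

For $n=r+2$, the proof in [Sel] combines a co-chordal cover with a subadditivity theorem for $\theta$ under intersections. This rests on the monotonicity of $\theta$ under links and induced subcomplexes, and on the value of $\theta$ for co-chordal graphs. The cases $r=1$ and $r=2$ are treated by separate arguments.

We replace all of this by one comparison. There is a matrix of rank at most $2^{r+1}$ whose nonzero entries are exactly the far pairs (Lemma 1). Any such matrix has a nonsingular submatrix of order $2d'(\Delta)$ (Lemma 2). No earlier result on hypercubes or on set pairs is used.

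### Credit

Matrices with the support in Lemma 1 and rank $2^{O(r)}$ were constructed over $\mathbb R$ by Göös, Harms, Imbach and Sokolov [GHIS]. Lemma 1 immediately implies the binary Gao–Zhao theorem. I have not seen the text of [GZ], but I believe that it also uses an algebra of characteristic two, and I claim no priority for Lemma 1.

Bounding the length of a vertex sequence by a triangular submatrix is standard in minimum rank problems; see, for example, [Lin]. The new step is the gain of a factor two in Lemma 2. That lemma is the "close-skew" conjecture of [Sel, §5.7].

The subcube lower bound is well known. The covers used for (b) are Selvaraja's. We verify them directly, and they play no role in (a).

## 2. Definitions

Let $X$ be a finite simplicial complex. For a vertex $v$, the *deletion* $X\setminus v$ consists of the faces not containing $v$. The *link* $\operatorname{lk}(X,v)$ consists of those $\sigma\in X\setminus v$ with $\sigma\cup\{v\}\in X$. The vertex $v$ is a *cone point* if it lies in every facet.

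- $L_\Bbbk(X)$ is the least $t\ge 0$ such that every induced subcomplex of $X$ has zero reduced homology over $\Bbbk$ in all degrees at least $t$.
- An *elementary $t$-collapse* removes all faces containing $\sigma$, where $\sigma$ is a face with $|\sigma|\le t$ that lies in a unique facet. $C(X)$ is the least $t$ such that a sequence of elementary $t$-collapses removes every face of $X$.
- $\theta(X)=0$ if $X$ is a simplex. Otherwise $\theta(X)$ is the minimum of $\max\{\theta(X\setminus v),\,1+\theta(\operatorname{lk}(X,v))\}$ over the vertices $v$ that are not cone points.
- $d'(X)$ is the largest $k$ for which there are vertices $v_1,\dots,v_k$ and facets $\sigma_1,\dots,\sigma_{k+1}$ with
$$v_i\notin\sigma_i\quad(1\le i\le k),\qquad v_i\in\sigma_j\quad(1\le i<j\le k+1).\tag{1}$$

For every complex $X$ and every field $\Bbbk$, one has the standard chain
$$\operatorname{reg}\Bbbk[X]=L_\Bbbk(X)\le C(X)\le\theta(X)\le d'(X).\tag{2}$$
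The equality follows from Hochster's formula [MS, Corollary 5.12], and the first inequality is due to Wegner [Weg]. The last two inequalities are [BC, Theorem 25 and Corollary 29]; their short proofs are recalled in the appendix. The chain (2), which is also used in [Sel], is the only result that the proof of the Theorem quotes.

## 3. Proof of (a)

**Lemma 1.** *Over a suitable field there is a symmetric matrix $M$, with rows and columns indexed by the subsets of $[n]$, such that $\operatorname{rank}M\le2^{r+1}$ and*
$$M(a,b)\ne0\iff a\text{ and }b\text{ are far}.$$

*Proof.* Put $m=r+1$. Let $F$ be the field of rational functions over $\mathbb F_2$ in indeterminates $x_{i,j}$, where $i\in[n]$ and $j\in[m]$. The commutative algebra
$$A=F[z_1,\dots,z_m]/(z_1^2,\dots,z_m^2)$$
has dimension $2^m$ over $F$. For $a\subseteq[n]$, put
$$u_a=\prod_{i\in a}\,(1+x_{i,1}z_1+\dots+x_{i,m}z_m)\in A.$$
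Let $M(a,b)$ be the coefficient of $z_1\cdots z_m$ in $u_au_b$. Then $M$ is symmetric. Row $a$ depends linearly on $u_a$, so $\operatorname{rank}M\le\dim A=2^{r+1}$.

Squaring is additive in characteristic two, so each factor in the definition of $u_a$ has square $1$. Hence $u_au_b=u_{a\triangle b}$. Expanding this last product gives
$$M(a,b)=\sum x_{i_1,1}\,x_{i_2,2}\cdots x_{i_m,m},$$
where the sum runs over all sequences $(i_1,\dots,i_m)$ of distinct elements of $a\triangle b$. Different sequences give different monomials. Thus $M(a,b)\ne0$ exactly when such a sequence exists, that is, when $|a\triangle b|\ge r+1$. ∎

**Lemma 2.** *Let $v_1,\dots,v_k,w_1,\dots,w_k\subseteq[n]$. Suppose that the $v_i$ are pairwise close, that $v_i$ is far from $w_i$ for each $i$, and that $v_i$ is close to $w_j$ whenever $i<j$. Then $k\le2^r$.*

*Proof.* The $k\times k$ matrix $T=(M(v_i,w_j))$ is triangular with nonzero diagonal. The rows and columns of $M$ indexed by $v_1,\dots,v_k,w_1,\dots,w_k$ form the matrix
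$$\begin{pmatrix}0&T\\ T^{\mathsf T}&*\end{pmatrix},$$
whose determinant is $\pm(\det T)^2\ne0$. Hence $2k\le\operatorname{rank}M\le2^{r+1}$. ∎

*Proof of Theorem (a).* Let $v_1,\dots,v_k$ and $\sigma_1,\dots,\sigma_{k+1}$ satisfy (1) in $\Delta$. Since $\sigma_i$ is a maximal family of pairwise close sets and $v_i\notin\sigma_i$, some $w_i\in\sigma_i$ is far from $v_i$. The $v_i$ are pairwise close, because they all lie in $\sigma_{k+1}$. For $i<j$, the sets $v_i$ and $w_j$ are close, because both lie in $\sigma_j$. Lemma 2 now gives $d'(\Delta)\le2^r$.

Two subsets of $[r+1]$ are far exactly when they are complementary in $[r+1]$. The subsets of $[r+1]$ therefore induce in $\Delta$ the join of $2^r$ copies of $S^0$, which is a sphere of dimension $2^r-1$. Hence $L_\Bbbk(\Delta)\ge2^r$, and all terms of (2) equal $2^r$. ∎

The field $F$ serves only to prove the combinatorial Lemma 2. It is unrelated to the coefficient field $\Bbbk$.

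## 4. Proof of (b)

A *hole* is an induced cycle of length at least four. A graph is *co-chordal* if its complement has no hole. The number $\operatorname{cochord}(H)$ is the least number of co-chordal subgraphs covering the edges of $H$. Let $H=H_{n,r}$, and write $\bar a=[r+1]\setminus a$ for $a\subseteq[r+1]$.

*Lower bound.* The $2^r$ edges $\{a,\bar a\}$ form an induced matching of $H$. A subgraph containing two of them has a hole of length four in its complement. So $\operatorname{cochord}(H)\ge2^r$.

*Upper bound.* Let $K$ be a clique of $H$. Let $P$ be a spanning subgraph consisting of all edges that meet $K$ and at most one further edge $e$. If $e$ is present, assume that each vertex of $K$ is adjacent to an end of $e$.

We claim that $P$ is co-chordal. For $v\in K$, every edge of $P$ contains a $P$-neighbour of $v$. So $v$ lies on no hole of $\overline P$, since its two neighbours on the hole would form an edge of $P$ without this property. A hole avoiding $K$ is also impossible: its vertices would span at least two edges of $P$, and only $e$ is available.

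It remains to cover $H$ by $2^r$ such subgraphs.

- If $r=1$, use two cliques: the sets of even size and the sets of odd size. They partition the vertices.
- If $n=r+1$, use the $2^r$ cliques $\{a,\bar a\}$. They too partition the vertices.
- If $n=r+2$, use the $2^r$ cliques $\{a,\bar a\}$, each with the further edge $e=\{a\cup\{n\},\,\bar a\cup\{n\}\}$. This is allowed, because $a$ is far from $\bar a\cup\{n\}$ and $\bar a$ is far from $a\cup\{n\}$. An edge of $H$ meeting none of these cliques joins two far sets that both contain $n$, so it is one of the edges $e$. ∎

## 5. A consequence

The proof of the bound $d'\le2^r$ applies word for word to the subcomplex $\mathrm{VR}(Y;r)$ induced on any nonempty set $Y$ of vertices. Wegner [Weg] showed that, for $t\ge1$, a complex $X$ with $C(X)\le t$ is homotopy equivalent to a complex of dimension less than $t$. Together with (2), this gives the following.

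**Corollary.** *For every nonempty set $Y$ of vertices of $I_n$, the complex $\mathrm{VR}(Y;r)$ is homotopy equivalent to a complex of dimension at most $2^r-1$. In particular, $\widetilde H_i(\mathrm{VR}(Y;r);\mathbb Z)=0$ for all $i\ge2^r$.*

This confirms the vanishing of homology suggested by Adamaszek and Adams [AA, Question 9].

## Appendix. The known inequalities $C\le\theta\le d'$

Both inequalities follow by induction on the number of vertices. All three invariants vanish on a simplex, so assume that $X$ is not a simplex, and let $v$ be a vertex that is not a cone point.

**$C\le\theta$.** If $\sigma$ lies in a unique facet of $\operatorname{lk}(X,v)$, then $\sigma\cup\{v\}$ lies in a unique facet of $X$. So a sequence of elementary $t$-collapses that removes the whole link lifts to a sequence of elementary $(t+1)$-collapses from $X$ to $X\setminus v$. This gives Tancer's inequality [Tan]
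$$C(X)\le\max\{C(X\setminus v),\,1+C(\operatorname{lk}(X,v))\}.$$
Now apply the induction hypothesis and minimise over $v$.

**$\theta\le d'$.** Every facet of $X\setminus v$ is a facet of $X$, or becomes one when $v$ is added. Hence $d'(X\setminus v)\le d'(X)$. Next, choose a facet $\sigma$ of $X$ with $v\notin\sigma$. If $(v_1,\dots,v_k;\ \sigma_1,\dots,\sigma_{k+1})$ satisfies (1) in the link, then
$$(v,v_1,\dots,v_k;\ \ \sigma,\ \sigma_1\cup\{v\},\dots,\sigma_{k+1}\cup\{v\})$$
satisfies (1) in $X$. Hence $1+d'(\operatorname{lk}(X,v))\le d'(X)$. The induction hypothesis and the definition of $\theta$ give $\theta(X)\le d'(X)$. ∎

## References

[AA] M. Adamaszek and H. Adams, *On Vietoris–Rips complexes of hypercube graphs*, arXiv:2103.01040.

[AJS] N. Alon, Z. Jin and B. Sudakov, *The Helly number of Hamming balls and related problems*, arXiv:2405.10275.

[BC] T. Bıyıkoğlu and Y. Civan, *Bounding the collapsibility number of simplicial complexes and graphs*, arXiv:2201.13046.

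[GHIS] M. Göös, N. Harms, V. Imbach and D. Sokolov, *Sign-rank of $k$-Hamming Distance is constant*, arXiv:2506.12022.

[GZ] Gao and Zhao, preprint on the skew Hamming set-pair problem, Theorem 2.2, as quoted in [Sel, §5.1].

[Lew] A. Lew, *Collapsibility of simplicial complexes of hypergraphs*, arXiv:1810.11802.

[Lin] J. C.-H. Lin, *Zero forcing number, Grundy domination number, and their variants*, arXiv:1706.00798.

[MS] E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Graduate Texts in Mathematics 227, Springer, 2005.

[Sel] S. Selvaraja, *Collapsibility of Vietoris–Rips complexes of hypercube graphs in codimension two*, arXiv:2611.20820.

[Shu] S. Shukla, *On Vietoris–Rips complexes (with scale 3) of hypercube graphs*, arXiv:2202.02756.

[Tan] M. Tancer, *Strong $d$-collapsibility*, Contrib. Discrete Math. 6 (2011), 32–35.

[Weg] G. Wegner, *$d$-collapsing and nerves of families of convex sets*, Arch. Math. 26 (1975), 317–321.
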